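\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nt}{\widetilde N}

\title{RNA bi-secondary structures and Hamiltonian cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1999 Haslinger and Stadler introduced bi-secondary structures, the RNA pseudoknot structures whose base pairs can be divided between two secondary structures. We solve the problem of counting them. For every minimum arc length we give an equation that determines the generating function. In the classical case the number of structures on $n$ bases is asymptotic to $\mathrm{const}\cdot\gamma^n n^{-3}$, where $\gamma+1/\gamma=(39\pi-96)/(12\pi-32)$ and $\gamma\approx4.427886$. We obtain the corresponding result for every minimum hairpin size and stack size, and show that these counting sequences are not P-recursive. The larger class of planar structures has the same growth rate $\gamma$, but exponent $-3/2$.

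We also solve the problem in which arcs may share endpoints. It follows that the expected number of Hamiltonian cycles in a random labelled planar graph on $n$ vertices is asymptotic to $\mathrm{const}\cdot\delta^n n^{-1/2}$, where $\delta\approx1.13966$.
\end{abstract}

\section{Introduction}

The base pairs of an RNA molecule can be drawn as arcs over the vertices of a path, called the backbone. If no two arcs cross, and no arc joins neighbouring vertices, one has a \emph{secondary structure}. Stein and Waterman \cite{SW} showed that the number of these on $n$ bases grows as $\mathrm{const}\cdot((3+\sqrt5)/2)^n n^{-3/2}$. Hofacker, Schuster and Stadler \cite{HSS} treated structures whose hairpins and stacks have a prescribed minimum size.

Real molecules also contain crossing arcs, or pseudoknots. To model these, Haslinger and Stadler \cite{HS} introduced \emph{bi-secondary structures}, whose arcs can be drawn without crossings on the two sides of the backbone. They gave upper bounds on their number, and the resulting bound on the growth rate is quoted in \cite{JR} as $4.7613$. Jin, Qin and Reidys \cite{JQR,JR} counted the larger class with no three mutually crossing arcs, whose growth rate is $(5+\sqrt{21})/2\approx4.7913$. As Han and Reidys \cite{HR} record, the generating function of bi-secondary structures remained unknown. The obstacle is that a structure can have exponentially many drawings, and must be counted only once.

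Let $S_\lambda(z)$ be the length generating function of bi-secondary structures in which every arc $(i,j)$ has $j-i\ge\lambda$. The classical case is $\lambda=2$. Our first result, Theorem \ref{thm:exact}, is that for every $\lambda$ this series is determined by
\begin{equation}\label{eq:main}
S_\lambda=\E\left[\frac{R_\lambda(z;X,Y)}{1+(1-z-1/S_\lambda)\,R_\lambda(z;X,Y)}\right].
\end{equation}
Here $R_\lambda$ is an explicit rational function, and $X$ and $Y$ are independent random variables with the semicircle density $\sqrt{4-x^2}/(2\pi)$ on $[-2,2]$.

We also count \emph{planar} structures, for which the backbone and the arcs need only form a planar graph. With $\lambda=2$, Theorem \ref{thm:rna} shows that the numbers of bi-secondary and planar structures are asymptotic to
\[
c_1\,\gamma^n n^{-3}\qquad\text{and}\qquad c_2\,\gamma^n n^{-3/2}
\]
respectively, where $c_1\approx1.6033$, $c_2\approx0.02144$ and
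\begin{equation}\label{eq:gamma}
\gamma+\frac1\gamma=\frac{39\pi-96}{12\pi-32},\qquad \gamma\approx4.427886 .
\end{equation}
The same theorem covers bi-secondary structures with any minimum hairpin and stack sizes.

If the backbone is closed into a cycle and arcs may share endpoints, the problem becomes that of counting planar graphs with a given Hamiltonian cycle. This is the two-page analogue of the non-crossing graphs counted in \cite{FN}, and we solve it in Theorem \ref{thm:net}. As a consequence, Theorem \ref{thm:ham} gives the expected number of Hamiltonian cycles in a random planar graph. Tutte \cite{Tu} answered the corresponding question for cubic maps, where the embedding is part of the data. Noy, Requil\'e and Ru\'e \cite{NRR2} answered it for perfect matchings in cubic planar graphs.

The closest earlier work concerns the case in which every base is paired and arc lengths are unrestricted. The diagrams of this kind with connected crossing graph are implicit in \cite{Tu} (see also Richmond \cite{Ri}), and Lancien, Oliveira Santos and Youssef \cite{LOY} express their numbers as free cumulants of $X+Y$. The series $B(t)$ that counts all diagrams of this kind coincides with the series of Albenque, Fusy and Salvy \cite{AFS} for tree-rooted maps with weight $1/2$ per block. The asymptotics of $B$ therefore follow from their results, and we rederive them only because the same argument is needed for graphs. To pass from $B$ to planar diagrams we adapt the normal form and elimination argument given by Elvey Price and Guttmann \cite{EG} for deque-sortable permutations.

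In Section 2 we fix notation and describe the drawings of a planar diagram. In Section 3 we derive the functional equations, and in Section 4 we determine the singularities of the basic series. Section 5 contains the asymptotic results, and Section 6 our conclusions.

\section{Notation and normal layouts}

A \emph{diagram} of length $n$ is a set of arcs $(i,j)$, with $1\le i<j\le n$, no two of which share an endpoint. It is a \emph{matching} if every vertex is an endpoint. A vertex $k$ lies \emph{under} $(i,j)$ if $i<k<j$. Arcs $(i,j)$ and $(k,l)$ \emph{cross} if $i<k<j<l$, and this relation defines the \emph{crossing graph}. The words \emph{bipartite}, \emph{connected} and \emph{component} always refer to the crossing graph. A \emph{colouring} gives each arc the colour $1$ or $2$ so that crossing arcs differ. Thus bi-secondary structures are bipartite diagrams, and one with $c$ components has $2^c$ colourings. A diagram is \emph{planar} if its arcs and the path $1,2,\ldots,n$ form a planar multigraph.

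The \emph{height} of the gap between two consecutive vertices is the number of arcs passing over it. A diagram is \emph{indecomposable} if it has an arc and all its gaps have positive height. Every diagram is uniquely a concatenation of unpaired vertices and indecomposable diagrams. A \emph{block} is an interval of vertices that is joined by no arc to the other vertices and that induces an indecomposable diagram.

\begin{lemma}\label{lem:core}
If $\mathcal C$ is a component and $e$ is an arc outside $\mathcal C$, then either all or none of the endpoints of $\mathcal C$ lie under $e$. The blocks of a diagram are exactly the intervals spanned by its components, and any two blocks are nested or disjoint.
\end{lemma}

\begin{proof}
Each arc of $\mathcal C$ has both or neither of its endpoints under $e$. Arcs of these two kinds do not cross each other, so only one kind occurs in $\mathcal C$. In particular no arc has exactly one endpoint in the interval spanned by $\mathcal C$. Since $\mathcal C$ is connected, this interval is a block.

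Conversely, let $\mathcal C$ be the component at the first vertex of a block. No arc of the block outside $\mathcal C$ has an endpoint of $\mathcal C$ under it, so by indecomposability the last endpoint of $\mathcal C$ ends the block. Finally, if $[a,b]$ and $[c,d]$ were blocks with $a<c\le b<d$, no arc of the first could pass over the gap preceding $c$.
\end{proof}

It follows that an indecomposable matching is obtained in exactly one way by inserting arbitrary matchings into the $2k-1$ gaps of a connected matching with $k$ arcs, which we call its \emph{core}.

We describe planar drawings by words in the letters $I_1,I_2,O_1,O_2$. These denote input to and output from a deque (double-ended queue), with subscript $1$ for the top and $2$ for the bottom. Suppose that a word becomes a Dyck word when its subscripts are erased. Joining the time at which each item enters to the time at which it leaves gives a matching, and we call the word a \emph{layout} of that matching. The next lemma is due to Auer et al.\ \cite{Au}. We recall the argument.

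\begin{lemma}\label{lem:layout}
A matching is planar if and only if it has a layout.
\end{lemma}

\begin{proof}
Draw the path as a segment on the sphere and cut along it, leaving a disc. The matching is planar if and only if each endpoint can be assigned to the top or bottom side of the cut so that the arcs become non-crossing chords of the disc. Fix an assignment and scan from left to right. The arcs currently open are linearly ordered along the scanned part of the boundary, and each new arc joins this order at its assigned end. The chords are non-crossing exactly when each arc, as it closes, is at the end assigned to its right endpoint.
\end{proof}

\begin{defn}
A layout is \emph{normal} if every letter read while the deque holds at most one arc has subscript $1$.
\end{defn}

This condition is called \emph{top happy} in \cite{EG}, and the following proof adapts the uniqueness argument given there.

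\begin{prop}\label{prop:unique}
A connected planar matching has exactly one normal layout.
\end{prop}

\begin{proof}
A deque with at most one arc is unchanged by reversal. At such a moment we may therefore exchange all the remaining subscripts without changing the matching. Doing so where necessary, from left to right, makes any layout normal.

Suppose that two normal layouts first differ at vertex $k$. Just before $k$ their deques agree and hold at least two arcs, which we call \emph{old}. No arc is at both ends, so $k$ is a left endpoint. Let $l$ be the first vertex at which an old arc leaves. By symmetry we may assume that this is the uppermost old arc. Between $k$ and $l$ the deque acts as two stacks separated by the old arcs, and in both layouts the upper stack is empty when $l$ is reached.

Let $\mathcal D$ be the set of arcs that begin in $[k,l)$ and enter different stacks in the two layouts. Each of these is on the upper stack in one layout, so it ends before $l$. Suppose that $f$ crosses an arc $e\in\mathcal D$. Then $f$ has an endpoint strictly between $k$ and $l$, so it is not old and it begins in $[k,l)$. The earlier of $e$ and $f$ leaves before $l$, while the later is still present. Hence they occupy different stacks in each layout, and $f\in\mathcal D$.

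So $\mathcal D$ is a union of components. It contains the arc at $k$ and no old arc, which contradicts connectedness.
\end{proof}

\section{Enumeration}

The moment $\E X^k$ is the number of Dyck words of length $k$. Coloured matchings, counted by arcs, therefore have the generating function
\begin{equation}\label{eq:T}
T(u)=\E\left[\frac1{1-u(X+Y)^2}\right]=\sum_{n\ge0}C_nC_{n+1}u^n,
\end{equation}
where $C_n$ is the $n$th Catalan number. The second equality is classical \cite{Tu,Mu}.

More generally, consider words in $I_1,I_2,O_1,O_2$ and a fifth letter $\bullet$, which stands for an unpaired vertex. Call a word \emph{closed} if, for each $j$, the letters with subscript $j$ form a Dyck word. Closed words are the same as coloured diagrams. Fix $\lambda\ge1$. Call a word \emph{admissible} if, whenever $I_j$ and $O_j$ occur in this order as successive letters with subscript $j$, their positions differ by at least $\lambda$. A closed word is admissible exactly when all its arcs have length at least $\lambda$, because a shortest arc of each colour is a pair of this kind.

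In a word over $\{\bullet,1,2\}$, a \emph{$j$-chain} is a maximal sequence of successive occurrences of $j$ in which neighbouring positions differ by less than $\lambda$. Define polynomials by $U_0=1$, $U_1=x$ and $U_{k+1}=xU_k-U_{k-1}$, and put
\[
R_\lambda(z;x,y)=\sum_{\omega\in\{\bullet,1,2\}^*}z^{|\omega|}
\prod_{1\text{-chains }c}U_{|c|}(x)\prod_{2\text{-chains }c}U_{|c|}(y),
\]
where $|c|$ is the number of letters in the chain $c$.

\begin{lemma}\label{lem:R}
The series $R_\lambda$ is rational. For each $r\ge0$, the tuples $(w_0,\ldots,w_r)$ of admissible words whose concatenation is closed have length generating function $\E[R_\lambda(z;X,Y)^{r+1}]$.
\end{lemma}

\begin{proof}
The polynomial $U_k(x)$ counts the ways to mark disjoint pairs of neighbours in a chain of $k$ letters, with weight $-1$ per pair and $x$ per unmarked letter. Words marked in this way are recognised by a finite automaton. For each $j$ it stores the distance to the last $j$, capped at $\lambda$, and whether that letter begins a marked pair. Hence $R_\lambda$ is rational.

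Now fix the positions of the letters $\bullet$ and of the subscripts in $w_0,\ldots,w_r$. We must choose $I$ or $O$ at each subscripted position, avoiding $IO$ at neighbouring letters in every chain of every $w_i$. Apply inclusion--exclusion to these occurrences of $IO$, no two of which can share a letter. Deleting a factor $IO$ does not affect whether a word is a Dyck word. So if $k$ and $l$ unmarked letters remain with subscripts $1$ and $2$, they can be filled in $\E[X^kY^l]$ ways. Summing gives the result.
\end{proof}

\begin{thm}\label{thm:exact}
For every $\lambda\ge1$, the series $S_\lambda(z)$ is the unique power series with constant term $1$ that satisfies \eqref{eq:main}.
\end{thm}

\begin{proof}
The indecomposable structures have generating function $K=1-z-1/S_\lambda$. Let $c(w)$ be the number of blocks of a closed word $w$. By Lemma \ref{lem:core} this is also its number of components, so
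\[
S_\lambda=\sum_w z^{|w|}\,2^{-c(w)}=\sum_w z^{|w|}\sum_{\mathcal A}\left(-\tfrac12\right)^{|\mathcal A|}.
\]
Here $w$ ranges over closed admissible words, and $\mathcal A$ over sets of blocks of $w$.

Group the terms according to the maximal members $f_1,\ldots,f_r$ of $\mathcal A$. These are disjoint, so we may write $w=w_0f_1w_1\cdots f_rw_r$. Summing over the choice of blocks strictly inside $f_i$ gives $f_i$ the weight
\[
-\tfrac12\left(1-\tfrac12\right)^{c(f_i)-1}=-2^{-c(f_i)} .
\]
An admissible $f_i$ has more than $\lambda$ letters, so any arc passing over it is long enough. Hence $w$ is closed and admissible if and only if all the $f_i$ and $w_i$ are admissible and $w_0w_1\cdots w_r$ is closed. The $f_i$ can thus be chosen independently, and each contributes $-K$. By Lemma \ref{lem:R},
\[
S_\lambda=\sum_{r\ge0}(-K)^r\,\E\left[R_\lambda^{r+1}\right]=\E\left[\frac{R_\lambda}{1+KR_\lambda}\right].
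\]
For uniqueness, write the left side as $1/(1-z-K)$ and compare coefficients of $z^n$. The unknown $[z^n]K$ occurs with coefficient $1$ on the left and $-1$ on the right, and all other terms involve only earlier coefficients of $K$.
\end{proof}

For fixed $\lambda$, the last step computes the first $n$ terms in time polynomial in $n$.

Let $B(t)$ and $P(t)$ count bipartite and planar matchings by arcs, and put $Q=2-1/B$. Repeat the proof above with $\lambda=1$, without the letter $\bullet$, and with $t=z^2$. Then $R=1/(1-z(x+y))$ and $K=1-1/B$, and we obtain $B=T(t/Q^2)/Q$. In terms of the parameter $u=t/Q^2$ this reads
\begin{equation}\label{eq:param}
B=\frac{1+T(u)}2,\qquad Q=\frac{2T(u)}{1+T(u)},\qquad t=\frac{4uT(u)^2}{(1+T(u))^2}.
\end{equation}

\begin{thm}\label{thm:planar}
The generating function of planar matchings is given by
\begin{equation}\label{eq:P}
1-\frac1{P(t)}=\frac{4t}{4-Q+\sqrt{Q^2-16t}},\qquad Q=2-\frac1{B(t)}.
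\end{equation}
\end{thm}

\begin{proof}
Let $F(u,y)$ count normal layouts of indecomposable matchings, with $u$ marking arcs and $y$ marking gaps of height $1$. We compute $F$ in two ways.

Such a layout consists of $I_1$, a sequence of excursions from height $1$, and $O_1$. Each excursion consists of $I_1$, an arbitrary layout, and either $O_1$ or $O_2$. There are $4^nC_n$ layouts with $n$ arcs, so excursions are counted by $(1-\sqrt{1-16u})/4$, and
\begin{equation}\label{eq:F1}
F(u,y)=\frac{4uy}{4-y+y\sqrt{1-16u}}.
\end{equation}

Next consider a matching inserted into a gap of the core. While it is being read, the deque holds at least one arc of the core, and no such arc moves. The two ends therefore act as separate stacks. So a layout of the whole matching amounts to a layout of the core together with a colouring of each inserted matching. It is normal exactly when the layout of the core is normal and, in each gap of height $1$, every indecomposable factor of the inserted word begins with $I_1$. By symmetry these factors are counted by $J=(1-1/T)/2$. Proposition \ref{prop:unique} now gives
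\[
F(u,y)=\sum u^k\,T^{2k-1-h}\left(\frac{y}{1-yJ}\right)^h,
\]
where the sum is over connected planar matchings, having $k$ arcs and $h$ gaps of height $1$.

Setting $y=Q$ makes $y/(1-yJ)=T$. Hence $F(u,Q)=L(uT^2)/T$, where $L$ counts connected planar matchings. The same description of layouts shows that an indecomposable matching is planar exactly when its core is planar and the inserted matchings are bipartite. Thus $1-1/P=L(tB^2)/B$. By \eqref{eq:param} we have $uT^2=tB^2$ and $T/B=Q$, so $1-1/P=Q\,F(u,Q)$. Substituting \eqref{eq:F1} and $uQ^2=t$ completes the proof.
\end{proof}

The first terms are
\begin{align*}
B(t)&=1+t+3t^2+14t^3+84t^4+592t^5+\cdots,\\
P(t)&=1+t+3t^2+15t^3+101t^4+815t^5+\cdots.
\end{align*}

We now impose the usual conditions on hairpins and stacks. A \emph{hairpin} is an arc with only unpaired vertices under it, and its size is the number of these vertices. A \emph{stack} is a maximal run of arcs $(i,j),(i+1,j-1),\ldots$, and its size is the number of arcs. For $m,\sigma\ge1$, a diagram has \emph{type} $(m,\sigma)$ if all its hairpins have size at least $m$ and all its stacks have size at least $\sigma$. An arc with a paired vertex under it has a whole side of another stack under it, unless it is an outer arc of its own stack. So for $m\le\sigma$ the hairpin condition is equivalent to a minimum arc length of $m+1$. In particular, type $(1,1)$ is the classical case. Put
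\begin{equation}\label{eq:wv}
w(z)=\frac{z^{2\sigma}}{1-z^2+z^{2\sigma}},\qquad v(z)=1-z+w(z)\,\frac{1-z^m}{1-z}.
\end{equation}
The following substitution is the one used for $k$-noncrossing structures in \cite{JQR,JR,RW}.

\begin{prop}\label{prop:inflate}
Bipartite diagrams of type $(m,\sigma)$ have length generating function $B(w/v^2)/v$. For $\sigma=1$, planar diagrams of this type have generating function $P(w/v^2)/v$.
\end{prop}

\begin{proof}
For $f\in\{B,P\}$, let $M_f(x,y)$ count the matchings in the corresponding class, with $x$ marking arcs and $y$ marking arcs $(i,i+1)$. Both classes are closed under inserting and deleting such arcs. Write $y=1+(y-1)$, and delete a distinguished set of them. What remains is an arbitrary member of the class, say with $k$ arcs, and there are $2k+1$ places for the deleted arcs. Hence
\[
M_f(x,y)=\frac1{1+x-xy}\,f\left(\frac{x}{(1+x-xy)^2}\right).
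\]
Inserting unpaired vertices shows that diagrams of type $(m,1)$ are counted by
\begin{equation}\label{eq:sub1}
\frac1{1-z}\,M_f\left(\frac{z^2}{(1-z)^2},z^m\right).
\end{equation}

A \emph{shape} is a matching whose stacks all have size $1$. Replacing an arc by a stack does not affect bipartiteness, so bipartite shapes are counted by $M^*(x,y)=M_B(x/(1+x),y)$. A diagram reduces to a unique shape when we delete its unpaired vertices and then collapse the stacks. To reverse this, replace each arc by a non-empty nested sequence of stacks, with at least one unpaired vertex between successive stacks, and insert unpaired vertices in the $2k+1$ places of the shape. With $q=(1-z)^{-2}$ and $p=z^{2\sigma}/(1-z^2)$, the generating function is
\begin{equation}\label{eq:sub2}
\frac1{1-z}\,M^*\left(\frac{qp}{1-(q-1)p},z^m\right).
\end{equation}
Both \eqref{eq:sub1} and \eqref{eq:sub2} simplify to the stated form.
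\end{proof}

The restriction on $\sigma$ in the planar case is needed. Doubling the middle arc of the planar matching $(1,4),(2,5),(3,6)$ produces a subdivision of $K_{3,3}$.

Finally we allow arcs to share endpoints. A \emph{network} of size $k\ge1$ is a set of arcs $(i,j)$ on the vertices $0,\ldots,k$, with $j-i\ge2$, whose crossing graph is bipartite. We call $(0,k)$ the \emph{roof}; it crosses nothing. A cycle with chords is planar exactly when the chords can be divided, without crossings, between its inside and its outside. So if $h_n$ is the number of simple planar graphs on $n$ labelled vertices that contain a given Hamiltonian cycle, networks are counted by
\[
N(t)=t+2\sum_{k\ge2}h_{k+1}t^k .
\]
Let $s_k$ be the number of non-crossing sets of diagonals of a $(k+1)$-gon. These are the little Schr\"oder numbers \cite{FN}, with
\begin{equation}\label{eq:sch}
\sum_{k\ge2}s_kx^k=\frac{1-3x-\sqrt{1-6x+x^2}}4 .
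\end{equation}
Ordered pairs of non-crossing networks of the same size are counted by $\Nt(u)=u+4\sum_{k\ge2}s_k^2u^k$.

\begin{thm}\label{thm:net}
The series $N$ is given parametrically by
\begin{equation}\label{eq:netparam}
N(t)=\Nt(u),\qquad t=\frac{u+3\Nt(u)}4-\frac{\Nt(u)^2}{1+\Nt(u)}.
\end{equation}
\end{thm}

\begin{proof}
Give a network the weight $\alpha$ for each uncrossed arc and $\beta$ for each component with at least two arcs, and let $A(t)$ be the resulting generating function. Then $A=N$ for $(\alpha,\beta)=(1,1)$. Taking the union of a pair of non-crossing networks shows that $A=\Nt$ for $(\alpha,\beta)=(3,2)$, since an uncrossed arc may belong to either member of the pair or to both.

An inner vertex that lies under no arc is a \emph{cut vertex}. Every network is uniquely a non-empty concatenation of networks without cut vertices. The latter are therefore counted by $A/(1+A)$, and networks with a cut vertex by $A^2/(1+A)$.

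Now take a network of size $k\ge2$ with no roof and no cut vertex. List from left to right the arcs whose intervals are maximal under inclusion. Every inner vertex lies under one of them. So the first begins at $0$, the last ends at $k$, there are at least two, and each crosses the next. They thus lie in one component $\mathcal C$.

Let $(i,j)$ be an arc outside $\mathcal C$. Each arc of $\mathcal C$ either lies within $[i,j]$ or has no endpoint under $(i,j)$, and arcs of these two kinds do not cross. As $(i,j)$ is not the roof, all are of the second kind. Hence $(i,j)$ lies between two consecutive endpoints of $\mathcal C$, possibly joining them.

The network is therefore obtained from $\mathcal C$ by placing an arbitrary network between each pair of consecutive endpoints, and this construction is reversible. Let $H$ count the possible $\mathcal C$ by size. These are the connected networks with at least two arcs in which every vertex is an endpoint. Allowing for the roof, we obtain
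\[
A=t+(1+\alpha)\left(\frac{A^2}{1+A}+\beta H(A)\right).
\]
The two cases of interest are
\begin{equation}\label{eq:two}
t=N-\frac{2N^2}{1+N}-2H(N),\qquad u=\Nt-\frac{4\Nt^2}{1+\Nt}-8H(\Nt).
\end{equation}
Both $N$ and $\Nt$ have compositional inverses, so we may relate $t$ and $u$ by $N(t)=\Nt(u)$. Eliminating $H$ gives \eqref{eq:netparam}.
\end{proof}

For example, $h_3,h_4,h_5,h_6$ are $1,4,31,382$.

\section{Analysis}

Let $\rho>0$ and $Z=1-z/\rho$. Suppose that $f(z)$ continues analytically to a sector $0<|Z|<\epsilon$, $|\arg Z|<\vartheta$, with $\vartheta>\pi/2$. We say that $f$ has a \emph{logarithmic singularity} of amplitude $\kappa$ at $\rho$ if, in this sector,
\[
f=a_0+a_1Z+a_2Z^2+\tfrac12\kappa Z^2\log(1/Z)+o(Z^2),
\]
and a \emph{square-root singularity} of amplitude $\kappa$ if $f=a_0-2\sqrt\pi\,\kappa Z^{1/2}+O(Z)$. The singularity is \emph{dominant} if $f$ is analytic at every other point of $|z|\le\rho$. In that case, for $\kappa\ne0$, the transfer theorems \cite[Ch.~VI]{FS} give
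\begin{equation}\label{eq:transfer}
[z^n]f\sim\kappa\,\rho^{-n}n^{-3}\qquad\text{or}\qquad[z^n]f\sim\kappa\,\rho^{-n}n^{-3/2}
\end{equation}
respectively. Derivatives at $\rho$ are understood as limits from the left.

\begin{lemma}\label{lem:TN}
Let $a=3-2\sqrt2$. The series $T$ and $\Nt$ have dominant logarithmic singularities at $1/16$ and $a^2$, with amplitudes $4/\pi$ and $(1-a^2)/(16\pi)$. Moreover
\begin{gather*}
\tau:=T\left(\tfrac1{16}\right)=8-\frac{64}{3\pi},\qquad
\tau_1:=\tfrac1{16}T'\left(\tfrac1{16}\right)=\frac{80}{3\pi}-8,\\
N_1:=\Nt(a^2)=a\left(2\sqrt2-\frac{9\arccos(1/3)-2\sqrt2}{\pi}\right)\approx0.03470996 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $V=3+\sqrt2X$ and $V'=3+\sqrt2Y$, which take values in $[a,1/a]$. Equation \eqref{eq:sch} says that $s_k=\E V^{k-2}$, so $\Nt=u+4u^2\,\E[1/(1-uVV')]$. In both cases we must therefore study $\E[1/(1-uW)]$, where $W$ is $(X+Y)^2$ or $VV'$. If $1/u_*$ is the maximum of $W$, this function is analytic off $[u_*,\infty)$.

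The maximum is attained only at $X=Y=2$ and, in the first case, at the symmetric point $X=Y=-2$. Near $(2,2)$ write $2-X=rp$ and $2-Y=r(1-p)$. The law of $(X,Y)$ is $r^2\sqrt{p(1-p)}\,dr\,dp$ times an analytic function, and $s=1-u_*W$ is $r$ times a positive analytic function. Changing variable from $r$ to $s$, we see that for small $\eta$ the density of $s$ on $[0,\eta]$ is $s^2h(s)$, with $h$ analytic on $|s|\le\eta$.

Put $Z=1-u/u_*$ and $\epsilon=Z/(1-Z)$, so that $1-uW=(1-Z)(s+\epsilon)$. We have
\[
\int_0^\eta\frac{s^2h(s)}{s+\epsilon}\,ds
=\epsilon^2h(-\epsilon)\log\frac{\eta+\epsilon}{\epsilon}
+\int_0^\eta\frac{s^2h(s)-\epsilon^2h(-\epsilon)}{s+\epsilon}\,ds .
\]
The last integral is analytic at $\epsilon=0$, as is the contribution from $s>\eta$. So the singularity is logarithmic. The amplitudes can be read from $C_n\sim4^n/\sqrt{\pi n^3}$ and $s_n\sim a^{-n}\sqrt{1-a^2}/(8\sqrt{\pi n^3})$.

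The values of $\tau$ and $\tau_1$, which also appear in \cite{AFS}, follow from Gauss's summation theorem and $2uT(u)=1-{}_2F_1(-\frac12,\frac12;2;16u)$. For $N_1$, use \eqref{eq:sch} and $\E V^{-1}=\E V^{-2}=1/2$ to write
\[
\Nt(u)=\frac{1-u}2-\E\left[V^{-2}\sqrt{1-6uV+u^2V^2}\right].
\]
At $u=a^2$, put $x=aV$ and $D=34x-1-x^2$. The expectation becomes $a/(4\pi)$ times
\[
\int_{a^2}^1\frac{(1-x)\sqrt D}{x^2}\,dx
=\left[-\frac{1+x}x\sqrt D\right]_{a^2}^1+18\int_{a^2}^1\left(\frac1x-1\right)\frac{dx}{\sqrt D}
=-8\sqrt2+36\arccos\tfrac13 .
\]
Since $(1-a^2)/2=2\sqrt2\,a$, this gives $N_1$.
\end{proof}

\begin{lemma}\label{lem:invert}
Let $F$ have a logarithmic singularity of amplitude $\kappa$ at $u_*$. Let $t=\phi(u)=\Phi(u,F(u))$, where $\Phi$ is analytic at $(u_*,F(u_*))$. Suppose that $t_*=\phi(u_*)$ and $\theta=u_*\phi'(u_*)/t_*$ are positive. Then $F$, as a function of $t$, has a logarithmic singularity at $t_*$ of amplitude $\kappa u_*\Phi_u/(t_*\theta^3)$, where the partial derivative $\Phi_u$ is evaluated at $(u_*,F(u_*))$.
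\end{lemma}

\begin{proof}
Put $U=1-u/u_*$ and $Z=1-t/t_*$, so that $Z=\theta U+O(U^2\log U)$. Narrow the sector slightly and fix a small $\eta>0$. For small $Z$ in this sector, Rouch\'e's theorem gives a unique solution $U$ with $|U-Z/\theta|<\eta|Z|$. It is analytic in $Z$, and $U=Z/\theta+O(Z^2\log Z)$.

The expansion of $F-(F'(u_*)/\phi'(u_*))\,\phi$ in $U$ has no linear term, and its amplitude is $\kappa\Phi_u/\phi'(u_*)$. Substituting for $U$ divides this amplitude by $\theta^2$. The term that we subtracted is linear in $t$, so the result follows.
\end{proof}

Define
\begin{gather*}
Q_c=\frac{2\tau}{1+\tau}\approx1.094772,\qquad
t_c=\frac{Q_c^2}{16}=\left(\frac{12\pi-32}{27\pi-64}\right)^2\approx0.0749079,\\
\theta=1+\frac{2\tau_1}{\tau(1+\tau)}\approx1.365465,\qquad
t_1=\frac{a^2+3N_1}4-\frac{N_1^2}{1+N_1}\approx\frac1{31.02948}.
\end{gather*}

\begin{thm}\label{thm:sing}
At $t_c$, the series $B$ has a dominant logarithmic singularity and $P$ has a dominant square-root singularity. Their amplitudes are
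\[
\kappa_B=\frac2{\pi\theta^3}\approx0.25006,\qquad
\kappa_P=\frac{2t_cQ_c}{(4-Q_c-4t_c)^2\sqrt{\pi\theta}}\approx0.011664 .
\]
The series $N$ has a dominant logarithmic singularity at $t_1$, with amplitude $\kappa_N>0$.
\end{thm}

\begin{proof}
In both \eqref{eq:param} and \eqref{eq:netparam}, $dt/du$ is positive from $u=0$ up to and including the singularity. For \eqref{eq:netparam} this holds because the two partial derivatives are $1/4$ and $(1+\Nt)^{-2}-1/4$. Hence $B$ and $N$ are analytic along $[0,t_c)$ and $[0,t_1)$ respectively, with finite limits at the right endpoints. By Pringsheim's theorem they converge on the corresponding closed discs. Lemmas \ref{lem:TN} and \ref{lem:invert} give their singularities at $t_c$ and $t_1$, with the stated amplitudes. We must exclude other singularities on the two circles.

Let $G$ count connected bipartite matchings. The decomposition into a core and inserted matchings gives $B=1+G(tB^2)$. By positivity, $G$ converges at $t_cB(t_c)^2$. Differentiating gives $B'(1-2tBG')=B^2G'$, so $2tBG'(tB^2)\le1$ on $[0,t_c]$. At any other point of $|t|=t_c$ we have $|B(t)|<B(t_c)$. There $G$ is analytic at $tB^2$ and $|2tBG'(tB^2)|<1$, so $B$ is analytic by the implicit function theorem.

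Similarly $H$ converges at $N_1$, and the second equation of \eqref{eq:two} gives $H'(N_1)\le1/8$, since $u$ increases with $\Nt$. If $|t|=t_1$ and $t\ne t_1$, then $|N(t)|<N_1<0.04$. So $H$ is analytic at $N(t)$, and
\[
\left|1-2\left(1-(1+N)^{-2}\right)-2H'(N)\right|\ge1-0.2-0.25>0 .
\]
The first equation of \eqref{eq:two} can therefore be inverted analytically at this point.

For $P$, note that $Q-1$ counts indecomposable bipartite matchings. So $g(t)=Q^2/16$ has non-negative coefficients. Since $g=t/(16u)$, we have $g(t_c)=t_c$ and $g'(t_c)=1-1/\theta$. It follows that $|g(t)-t_c|\le(1-1/\theta)|t-t_c|$ for $|t|\le t_c$. Hence $t_c$ is the only zero of $Q^2-16t$ in this disc.

In the same disc $|Q|<1.1$ and $|Q^2-16t|^{1/2}<1.6$. The denominator in \eqref{eq:P} thus has modulus greater than $1.3$, and the right side has modulus less than $1$. So $P$ is analytic on the disc except at $t_c$. Near $t_c$,
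\[
\sqrt{Q^2-16t}=Q\sqrt{1-16u}=Q_c\sqrt{Z/\theta}+O(Z),\qquad Z=1-t/t_c,
\]
and substitution in \eqref{eq:P} gives $\kappa_P$.
\end{proof}

\section{Asymptotics}

The substitution $w/v^2$ in Proposition \ref{prop:inflate} can have negative coefficients. To locate the dominant singularities we use the forms \eqref{eq:sub1} and \eqref{eq:sub2} instead. Each of the series $M_B$, $M_P$ and $M^*$ can be written as $\alpha(x,y)f(\beta(x,y))$, where $f\in\{B,P\}$ and
\[
(\alpha,\beta)=\left(\frac1{1+x-xy},\frac{x}{(1+x-xy)^2}\right)
\quad\text{or}\quad
\left(\frac{1+x}{1+2x-xy},\frac{x(1+x)}{(1+2x-xy)^2}\right).
\]

\begin{lemma}\label{lem:sub}
Let $M$ be one of these three series, and let $\eta(z)$ be $z^m$ or $0$. Let $\xi(z)$ be a series with $\xi(0)=0$ and non-negative coefficients, two consecutive ones being positive. Suppose that $\xi$ takes the value $1$ at a point of $(0,1)$. Put $t(z)=\beta(\xi(z),\eta(z))$, let $\rho$ be the least positive root of $t(z)=t_c$, and let $\Lambda=\rho\,t'(\rho)/t_c$.

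Then $\rho<1$, $\Lambda>0$, and $M(\xi(z),\eta(z))$ has a dominant singularity at $\rho$ of the same kind as $f$. Its amplitude is $\alpha\kappa_B\Lambda^2$ or $\alpha\kappa_P\Lambda^{1/2}$, with $\alpha$ evaluated at $(\xi(\rho),\eta(\rho))$.
\end{lemma}

\begin{proof}
On the unit square $\alpha$ and $\beta$ are regular, $\beta_y\ge0$, and $\beta_x>0$ for $x<1$. Also $\beta(0,y)=0$ and $\beta(1,y)\ge2/9>t_c$. Hence $\beta(x,y)=t_c$ defines a continuous non-increasing function $x_c(y)$ with values in $(0,1)$. It also follows that $\rho$ exists, that $\rho<1$, and that $t'(\rho)>0$.

For fixed $y\in[0,1]$, the series $M(x,y)$ has non-negative coefficients and is analytic along $0\le x<x_c(y)$. By Pringsheim's theorem it converges there. Since $x_c$ is continuous, $M$ is analytic in both variables whenever $|y|<1$ and $|x|<x_c(|y|)$. If $|z|\le\rho$ and $z\ne\rho$, then
\[
|\xi(z)|<\xi(\rho)=x_c(\eta(\rho))\le x_c(|\eta(z)|),
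\]
so the composition is analytic at $z$. Near $\rho$, the function $1-t(z)/t_c$ is analytic and asymptotic to $\Lambda(1-z/\rho)$. Theorem \ref{thm:sing} now gives the singularity and its amplitude.
\end{proof}

\subsection{Bi-secondary and planar structures}

\begin{thm}\label{thm:rna}
Let $m,\sigma\ge1$, let $w$ and $v$ be given by \eqref{eq:wv}, and put $t(z)=w/v^2$. Let $\rho$ be the least positive root of $t(z)=t_c$, and let $\Lambda=\rho\,t'(\rho)/t_c$. The number of bi-secondary structures of type $(m,\sigma)$ on $n$ bases is asymptotic to
\[
\frac{\kappa_B\Lambda^2}{v(\rho)}\,\rho^{-n}n^{-3}.
\]
For $\sigma=1$, the number of planar structures of this type is asymptotic to
\[
\frac{\kappa_P\Lambda^{1/2}}{v(\rho)}\,\rho^{-n}n^{-3/2}.
\]
None of these counting sequences satisfies a non-trivial linear recurrence with polynomial coefficients.
\end{thm}

\begin{proof}
For the asymptotics, apply Lemma \ref{lem:sub} and \eqref{eq:transfer} to \eqref{eq:sub1} and \eqref{eq:sub2}. If one of the sequences satisfied such a recurrence, its generating function would satisfy a linear differential equation over $\mathbb Q[z]$, because its coefficients are integers. The singularity $\rho$ would then be algebraic, and so would $t_c=t(\rho)$. This contradicts the transcendence of $\pi$.
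\end{proof}

For $m=\sigma=1$ the equation for $\rho$ is $\rho-1+1/\rho=t_c^{-1/2}$, which gives \eqref{eq:gamma} and the constants stated in the introduction. Some growth rates are listed below. The last column is the case of arc length at least $4$ and stack size at least $3$.
\[
\begin{array}{c|ccccc}
(m,\sigma)&(1,1)&(3,1)&(2,2)&(3,2)&(3,3)\\ \hline
1/\rho&4.4279&4.3597&2.4791&2.4711&1.9861
\end{array}
\]
In the classical case, then, bi-secondary structures are exponentially rare among structures with no three mutually crossing arcs. Among planar structures their proportion is of order $n^{-3/2}$.

\subsection{Hamiltonian cycles}

We use two known enumerations of simple labelled graphs on $n$ vertices. Gim\'enez and Noy \cite{GN} proved that the number of planar graphs is asymptotic to $g_0\,n^{-7/2}\gamma_0^n\,n!$, with $g_0>0$ and $\gamma_0\approx27.22688$. For even $n$, the number of cubic planar graphs is asymptotic to $g_3\,n^{-7/2}\gamma_3^n\,n!$, with $g_3>0$ and $\gamma_3\approx3.132591$ \cite[Theorem 2]{NRR1}.

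\begin{thm}\label{thm:ham}
The expected number of Hamiltonian cycles in a uniformly random labelled planar graph on $n$ vertices is asymptotic to
\[
\frac{\kappa_Nt_1}{4g_0}\,\delta^n n^{-1/2},\qquad \delta=\frac1{t_1\gamma_0}\approx1.13966 .
\]
Let $r$ be the root of $r/(1+r)^2=t_c$ in $(0,1)$. For cubic planar graphs, with $n$ even, the expected number is asymptotic to
\[
\frac{4\kappa_B}{g_3}\left(\frac{1-r}{1+r}\right)^3\delta_3^n\,n^{-1/2},\qquad
\delta_3=\frac1{\gamma_3\sqrt r}\approx1.07123 .
\]
\end{thm}

\begin{proof}
There are $(n-1)!/2$ Hamiltonian cycles on $n$ labelled vertices. Each lies in $h_n$ planar graphs, and by Theorem \ref{thm:sing}
\[
h_n=\tfrac12[t^{n-1}]N\sim\tfrac12\kappa_N\,t_1^{1-n}n^{-3}.
\]
Dividing by the number of planar graphs gives the first statement.

Now let $n=2k\ge4$. The cubic planar graphs containing a given Hamiltonian cycle correspond to the bipartite matchings with $k$ arcs that have no arc $(i,i+1)$ and do not contain $(1,2k)$. If we drop the last condition, they are counted by $M_B(t,0)$. Deleting the arc $(1,2k)$ identifies those that contain it with all such matchings on $k-1$ arcs. The required number is therefore $[t^k](1-t)M_B(t,0)$.

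Since $M_B(t,0)=M^*(t/(1-t),0)$, Lemma \ref{lem:sub} applies, with $\rho=r$, $\alpha=1/(1+r)$ and $\Lambda=(1-r)/(1+r)$. The number is thus asymptotic to $\kappa_B\Lambda^3r^{-k}k^{-3}$, and the second statement follows in the same way as the first.
\end{proof}

A random planar graph has a vertex of degree one with probability tending to $1$ \cite{MSW}. The expected number of Hamiltonian cycles therefore grows exponentially even though almost no planar graph has one.

\section{Conclusion}

Theorem \ref{thm:exact} determines the generating function of bi-secondary structures for every minimum arc length, and Theorem \ref{thm:rna} gives their asymptotic number for every minimum hairpin and stack size. When stack sizes are unrestricted, planar structures have the same growth rate, with exponent $-3/2$ in place of $-3$. Theorems \ref{thm:net} and \ref{thm:ham} give the corresponding enumeration of planar graphs with a distinguished Hamiltonian cycle.

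Two questions are not settled here. Our asymptotic results cover a minimum arc length $\lambda$ only when $\lambda\le\sigma+1$. In particular we have not extracted the asymptotics of $S_\lambda$ from \eqref{eq:main} for $\lambda\ge3$, although we expect the exponent to remain $-3$. We have also not extended Theorem \ref{thm:planar} to arcs with common endpoints, which would give the expected number of Hamiltonian paths in a random planar graph.

\end{document}
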